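\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The exact order of error of the dominant pole approximation\\ in the many-sources regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dominant pole approximation (DPA) estimates tail probabilities from a single pole of a generating function. For a discrete queue fed by $n$ sources, Janssen and van Leeuwaarden bounded its error when the spare capacity is of order $\sqrt n$. We determine the exact order of the relative error, simultaneously for all levels $N\ge0$ and for loads ranging from extreme heavy traffic to large deviations. With spare capacity of order $n^\alpha$, $\frac12\le\alpha\le1$, the DPA is accurate from level $N$ onwards if and only if $N/n^{3\alpha-1}\to\infty$. We also obtain a formula for the tail with relative error $O(n^{-1/2})$ over this whole range, and in the critical regime an expansion to all orders that is uniform in $N$. The proofs rest on a conformal map between the queue and a Gaussian random walk.
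\end{abstract}

\section{Introduction}
Let $Q$ be a random variable with probability generating function (PGF) $Q(z)$. If the singularity of $Q(z)$ nearest to the origin is a simple pole $Z_0>1$, with residue $c_0$, then the dominant pole approximation (DPA) of the tail is
\begin{equation}\label{dpa}
\P(Q>N)\approx C_0Z_0^{-N},\qquad C_0=\frac{c_0}{(1-Z_0)Z_0}.
\end{equation}
For a fixed distribution, \eqref{dpa} becomes accurate as $N\to\infty$. For a family of distributions whose poles move together, one needs to know how large $N$ must be, and what replaces \eqref{dpa} for smaller $N$. We answer both questions for the stationary length of a discrete queue with many sources.

\medskip\noindent{\bf The queue and its scaling regimes.}
In each period $n$ independent sources bring work with mean $\mu$ and variance $\sigma^2$ each, and $s>n\mu$ units can be served. We measure the spare capacity by a parameter $\beta$ of order $(s-n\mu)/\sqrt n$, defined in \eqref{beta}.

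In the critical regime $\beta$ stays away from $0$ and $\infty$, and $Q/(\sigma\sqrt n)$ is asymptotically the maximum of a Gaussian random walk \cite{JMM,SW}. That walk is studied in \cite{CP,JLlerch,Lotov}. For this regime Janssen and van Leeuwaarden \cite{JL} state that \eqref{dpa} has relative error $O(e^{-DN/\sqrt s})$ for some $D>0$. They also find the front factors of any fixed number of poles up to $O(s^{-1/2})$, and an asymptotic series as $N\to\infty$.

Refined approximations for the mean, the variance and $\P(Q=0)$ are given in \cite{JLZ} for Poisson input, and in \cite{JLM} for general input and a range of scalings. When $s-n\mu$ and $N$ are both proportional to $n$, the tail is governed by large deviations \cite{CW}, with exact asymptotics in \cite{LM}. The poor quality of exponential tail approximations for many sources was pointed out in \cite{CLW}. The corrected diffusion approximations of \cite{Siegmund,BG} concern a different limit, in which the drift of one exponential family of walks tends to zero.

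\medskip\noindent{\bf When does the dominant pole dominate?}
Let $R^*(N)$ be the largest relative error of \eqref{dpa} at the levels $N,N+1,\dots$, and let $Z_{\pm1}$ be the poles that follow $Z_0$. Our main result is the two-sided estimate
\begin{equation}\label{main0}
R^*(N)\asymp\frac{\beta}{1+\beta}\Big(1+\frac{(1+\beta)^3}{1+\beta+N/\sqrt n}\Big)^{1/2}\Big(\frac{Z_0}{|Z_1|}\Big)^{N},\qquad
\ln\frac{|Z_1|}{Z_0}\asymp\frac1{(1+\beta)^3\sqrt n}.
\end{equation}
It holds for all $N\ge0$ and all loads, provided only that $Z_0$ stays bounded and away from the singularities of the source PGF. Thus $\beta$ may be arbitrarily small, or of order $\sqrt n$. At a fixed load below one, the DPA becomes uniformly accurate only when $N\gg n^2$.

For the levels at which the DPA fails we prove a universality result. The ratio of $\P(Q>N)$ to the expected number of visits of the underlying random walk above $N$ agrees with the same ratio for a Gaussian random walk. The relative error is $O(n^{-1/2})$, again at all levels and loads. For bounded $\beta$ we also expand the tail to all orders.

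The substitution that makes the step transform exactly Gaussian is the one in the saddle point method of \cite{JLM,JL}, and our $\beta$ corresponds to the parameter used for Poisson input in \cite{JLZ}. The idea of passing between two poles at a half-integer index comes from \cite{JL}. The new step is to use the substitution as a conformal map on a region that contains of order $n$ poles. There it transfers the whole Wiener--Hopf factor, with an error that we bound uniformly in the load.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{s2} introduces the queue, the Gaussian walk and the map between them. Section~\ref{s3} states the results. Section~\ref{s4} proves \eqref{main0}, and Section~\ref{s5} proves the approximations that hold at every level. The poles are located in the appendix.

\section{Model description and preliminaries}\label{s2}
Let $X$ be a nonnegative integer-valued random variable whose PGF $X(z)$ has radius of convergence $r>1$. As in \cite{JL}, we assume that $X$ has span one: its support lies in no arithmetic progression with difference larger than one. Put $\kappa(t)=\ln X(e^t)$, and write $\mu,\sigma^2,\kappa_3,\kappa_4$ for the first four cumulants. The demands $A_1,A_2,\dots$ are independent sums of $n$ independent copies of $X$, and $Q$ has the stationary distribution of $Q_{k+1}=\max\{Q_k+A_k-s,0\}$. Thus $Q$ is distributed as $\max_{k\ge0}S_k$, where $S_k=A_1+\dots+A_k-ks$.

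Fix any $\bar\theta\in(0,\ln r)$. Throughout, $s$ is an integer with
\begin{equation}\label{adm}
n\mu<s\le n\kappa(\bar\theta)/\bar\theta,
\end{equation}
and $n\ge n_0$. The number $n_0$, the positive constants $c,C$, and the constants implied by $O$ and $\asymp$ depend only on $X$ and $\bar\theta$, unless stated otherwise. Let
\[
\psi(t)=n\kappa(t)-st,\qquad \phi(t)=e^{\psi(t)}=\E e^{tS_1}.
\]
Condition \eqref{adm} says that $\psi$ has a zero $\theta\in(0,\bar\theta]$. The dominant pole is $Z_0=e^\theta$. Let $\tau\in(0,\theta)$ be the minimizer of $\psi$, and set
\begin{equation}\label{beta}
\beta=\sqrt{-2\psi(\tau)},\qquad B=1+\beta,\qquad m=\psi'(\theta).
\end{equation}
Since $\psi''\asymp n$ on $[0,\bar\theta]$,
\[
\tau\asymp\theta-\tau\asymp\theta\asymp\beta/\sqrt n,\qquad m\asymp s-n\mu\asymp\beta\sqrt n,\qquad \beta\le C\sqrt n.
\]
In the critical regime $\beta=(s-n\mu)/(\sigma\sqrt n)+O(n^{-1/2})$.

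\medskip\noindent{\bf Contour integrals.}
Let $\tilde Q=\max_{k\ge1}S_k$. It has the law of $S_1$ plus an independent copy of $Q$, and $Q$ has the law of $\max\{\tilde Q,0\}$. Define the entire functions
\[
W(t)=\sum_{y=1}^{s}\P(\tilde Q\le-y)e^{-ty},\qquad \Psi(t)=(e^t-1)W(t).
\]
Then $\Psi(t)=\E[1-e^{t\tilde Q};\tilde Q<0]=(1-\phi(t))Q(e^t)$, which continues $Q(z)$ meromorphically to $|z|<r$. Splitting according to the last time at which the walk exceeds $N\ge0$ gives, for $0<p<\theta$,
\begin{equation}\label{last}
\P(Q>N)=\sum_{k,y\ge1}\P(S_k=N+y)\P(\tilde Q\le-y)
=\frac1{2\pi i}\int_{p-i\pi}^{p+i\pi}\frac{\phi(t)}{1-\phi(t)}W(t)e^{-Nt}\,dt.
\end{equation}
The expected number of visits above $N$ is
\[
U(N)=\sum_{k\ge1}\P(S_k>N)=\sum_{k\ge1}\P(X_1+\dots+X_{kn}>ks+N),
\]
where the $X_i$ are independent copies of $X$. It is given by the same integral with $W(t)$ replaced by $1/(e^t-1)$.

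\medskip\noindent{\bf The Gaussian random walk.}
Let $S_k^\beta$ be the random walk with normal steps of mean $-\beta$ and variance $1$. Let $M_\beta$ and $\tilde M_\beta$ be its maxima over $k\ge0$ and $k\ge1$. For $x\ge0$ put
\[
T_\beta(x)=\P(M_\beta>x),\qquad U_\beta(x)=\sum_{k\ge1}\P(S^\beta_k>x),\qquad q_\beta=\P(M_\beta=0).
\]
We have $q_\beta\asymp\beta/B$, because $q_\beta\sim\sqrt2\beta$ as $\beta\downarrow0$ \cite{CP,JLlerch}. Let $\phi_\beta(v)=e^{v^2/2-\beta v}$. The function
\[
\Psi_\beta(v)=(1-\phi_\beta(v))\E e^{vM_\beta}=\E[1-e^{v\tilde M_\beta};\tilde M_\beta<0]
\]
is entire, and for $0<p<2\beta$,
\begin{equation}\label{Tint}
T_\beta(x)=\frac1{2\pi i}\int_{p-i\infty}^{p+i\infty}f(u)\Psi_\beta(u)e^{-xu}\frac{du}u,\qquad f=\frac{\phi_\beta}{1-\phi_\beta}.
\end{equation}
Replacing $\Psi_\beta$ by $1$ gives $U_\beta(x)$.

Spitzer's identity \cite{Spitzer} states that the maximum $M$ of a random walk $(S_k)$ with negative drift satisfies $\ln\E e^{tM}=\sum_kk^{-1}\E[e^{tS_k}-1;S_k>0]$ when $t\le0$ or $\E e^{tS_1}<1$. Hence, for $\re d>-\beta$,
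\begin{equation}\label{Lam}
\Psi_\beta(\beta+d)=q_\beta e^{-\Lambda(d)},\qquad
\Lambda(d)=\sum_{k\ge1}\frac{e^{-k\beta^2/2}}{k\sqrt{2\pi}}\int_0^\infty e^{-y^2/2-d\sqrt k\,y}\,dy,
\end{equation}
and $q_\beta=e^{-\Lambda(\beta)}$. Termwise estimates give
\begin{equation}\label{Lamb}
|\Lambda(d)|\le \frac C{\re d}\quad(\re d>0),\qquad
|1-\Psi_\beta(\beta+d)|\le Ce^{-\beta^2/2}\quad(\beta\ge1,\ \re d\ge-\tfrac12).
\end{equation}

\medskip\noindent{\bf A conformal map.}
Let $\Omega_\delta=\{-\delta\le\re t\le\bar\theta+\delta,\ |\im t|\le\delta\}$. Fix $\delta\in(0,1)$ so small that $\bar\theta+2\delta<\ln r$ and that $\kappa$ is analytic near $\Omega_{2\delta}$, with $\kappa''\ne0$ and $|\arg\kappa''|\le\pi/8$. On $\Omega_{2\delta}$ define
\begin{equation}\label{w}
w(t)=\beta+(t-\tau)\Big(2\int_0^1(1-h)\psi''(\tau+h(t-\tau))\,dh\Big)^{1/2}.
\end{equation}
By Taylor's formula,
\[
\psi(t)=\tfrac12w(t)^2-\beta w(t),\qquad w(0)=0,\quad w(\tau)=\beta,\quad w(\theta)=2\beta.
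\]
In particular $\phi=\phi_\beta\circ w$. The square root in \eqref{w} has argument at most $\pi/16$ in absolute value, and $\psi'(t)/(t-\tau)$ is an average of $\psi''$. So $w'=\psi'/(w-\beta)$ satisfies $|\arg w'|\le3\pi/16$ and $|w'|\asymp\sqrt n$. Integrating along segments, we get
\begin{equation}\label{bil}
|w(t)-w(t')|\asymp\sqrt n\,|t-t'|,\qquad \im w(p+iy)\asymp\sqrt n\,y,\qquad \im\psi'(p+iy)\asymp ny\quad(y>0).
\end{equation}
We can therefore fix $\delta_1\le\delta/2$ such that $|\im w|\le\frac12\im w(\tau+i\delta)$ on $\Omega:=\Omega_{\delta_1}$.

\medskip\noindent{\bf Three standard estimates.}
Put $\theta_1=\bar\theta+\delta$. Span one and compactness give
\begin{equation}\label{span}
|\phi(p+iy)|\le\phi(p)e^{-cny^2},\qquad 0\le p\le\theta_1,\quad |y|\le\pi.
\end{equation}
For these $p$ let $\P_p$ be the tilted law, with $\P_p(S_k=j)=e^{pj-k\psi(p)}\P(S_k=j)$. Fourier inversion and \eqref{span} give the local limit theorem uniformly in $p$. In particular, for each fixed $a$,
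\begin{equation}\label{llt}
\P_p(S_k=j)\le\frac C{\sqrt{kn}}\ \text{ for all }j,\qquad
\P_p(S_k=j)\ge\frac {c_a}{\sqrt{kn}}\ \text{ if }|j-k\psi'(p)|\le a\sqrt n.
\end{equation}
Finally, Lorden's inequality \cite{Lorden} bounds the mean overshoot over any nonnegative level, for a walk with step $\xi$ of positive mean, by $\E\xi^2/\E\xi$. Tilting by $\theta$, respectively $2\beta$, and using Jensen's inequality, we obtain
\begin{equation}\label{lor}
\P(Q>N)\ge e^{-\theta N-CB^2},\qquad T_\beta(x)\ge e^{-2\beta x-2(1+\beta^2)}.
\end{equation}

\section{Overview and results}\label{s3}
We first describe the poles. Let $d_\nu=\sqrt{\beta^2+4\pi i\nu}$, with the principal root. The following lemma is proved in the appendix.

\begin{lem}\label{poles}
There is $\eta>0$ such that, with $K=\lfloor\eta n\rfloor$, the equation $w(t_\nu)=\beta+d_\nu$ has a unique solution $t_\nu\in\Omega$ for every real $|\nu|\le K+\frac12$. Here $t_0=\theta$, $t_{-\nu}$ is the conjugate of $t_\nu$, and $\psi(t_\nu)=2\pi i\nu$. With $\Delta_\nu=\re t_\nu-\theta$, the following hold.

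{\rm(i)} For $\nu>0$,
\[
|t_\nu|\asymp\frac{|\psi'(t_\nu)|}n\asymp\sqrt{\frac{\beta^2+\nu}n},\qquad
\im t_\nu\asymp\frac\nu{\sqrt{n(\beta^2+\nu)}},\qquad
\nu\frac{d\Delta_\nu}{d\nu}\asymp\Delta_\nu\asymp\frac{\nu^2}{\sqrt n(\beta^2+\nu)^{3/2}}.
\]

{\rm(ii)} The zeros of $1-\phi$ in $0<\re t\le\theta+\Delta_{K+1/2}$, $|\im t|\le\pi$, are the $t_k$ with $k$ an integer, $|k|\le K$.

{\rm(iii)} If $\nu\in\{\frac12,\frac32,\dots,K+\frac12\}$, then on the line $\re t=\theta+\Delta_\nu$,
\[
|1-\phi(t)|\ge\frac{c\,\nu}{\beta^2+\nu}\max\{1,|\phi(t)|\}.
\]
\end{lem}

The next result says that in the coordinate $w$ the queue is almost Gaussian, at every load.

\begin{prop}\label{transfer}
On $\Omega$ we have $\Psi(t)=\Psi_\beta(w(t))e^{\cE(t)}$, where $\cE$ is analytic and
\[
|\cE(t)|\le C|t|\,e^{-\beta^2/2}n^{-1/2}.
\]
\end{prop}

Put $Z_k=e^{t_k}$ and $C_k=W(t_k)/\psi'(t_k)$. For $k=0$ this agrees with \eqref{dpa}.

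\begin{prop}\label{series}
For $|k|\le K$ the point $Z_k$ is a simple pole of $Q(z)$, and
\begin{equation}\label{Ck}
C_k=\frac{q_\beta e^{-\Lambda(d_k)}}{(Z_k-1)\psi'(t_k)}\Big(1+O\Big(\frac{|d_k|e^{-\beta^2/2}}n\Big)\Big).
\end{equation}
Moreover $\Delta_{K+1/2}\asymp1$, and for all $N\ge0$,
\begin{equation}\label{ser}
\P(Q>N)=\sum_{|k|\le K}C_kZ_k^{-N}+O\big(m\,C_0Z_0^{-N}e^{-\Delta_{K+1/2}N}\big).
\end{equation}
\end{prop}

This extends \cite[Proposition 5.5 and Theorem 5.6]{JL} from a fixed number of poles in the critical regime to order $n$ poles at all loads. Because the elementary denominator in \eqref{Ck} is kept exact, the error in the front factors is $O(n^{-1})$ instead of $O(n^{-1/2})$.

We now come to the main result. Write
\[
L=\frac N{\sqrt n},\qquad R(N)=\frac{\P(Q>N)}{C_0Z_0^{-N}}-1,\qquad R^*(N)=\sup_{N'\ge N}|R(N')|.
\]
The supremum is needed for a lower bound, since $R(N)$ oscillates in sign.

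\begin{thm}\label{main}
For all $n\ge n_0$, all $s$ satisfying \eqref{adm} and all $N\ge0$,
\begin{equation}\label{maineq}
R^*(N)\asymp\frac\beta B\Big(1+\frac{B^3}{B+L}\Big)^{1/2}e^{-\Delta_1N},\qquad \Delta_1=\ln\frac{|Z_1|}{Z_0}\asymp\frac1{B^3\sqrt n}.
\end{equation}
\end{thm}

In the critical regime this reads $R^*(N)\asymp(Z_0/|Z_1|)^N$. So the best exponent in \cite[(3.17)]{JL} is
\[
D=\sqrt s\,\Delta_1=\frac{\sqrt\mu}\sigma\big(\re\sqrt{\beta^2+4\pi i}-\beta\big)+O(n^{-1/2}),
\]
as the asymptotic series in \cite{JL} suggests. The lower bound also shows that the relative error of the DPA does not tend to zero for $N$ proportional to $\sqrt n$. Formulas (1.6) and (3.19) of \cite{JL} therefore need an additional factor $1+O(e^{-DN/\sqrt s})$. Theorem~\ref{edge} below gives the correct limit.

Some restriction on $Z_0$ such as \eqref{adm} is necessary. For Bernoulli sources and $s=n-1$, the distribution of $Q$ is geometric and the DPA is exact.

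\begin{cor}\label{cor}
Let $s$ and $N$ vary with $n\to\infty$.

{\rm(i)} $R^*(N)\to0$ if and only if $\min\{\beta,B^3/L\}\to0$.

{\rm(ii)} If $\beta\to\infty$ and $L/\beta^3$ stays away from $0$ and $\infty$, then
\[
\frac{\P(Q>N)}{C_0Z_0^{-N}}=\sum_{k\in\mathbb Z}\exp\Big(-\frac{2\pi ikN}m-\frac{2\pi^2k^2\psi''(\theta)N}{m^3}\Big)+o(1).
\]
\end{cor}

Thus, at the threshold of validity of the DPA, the tail is modulated by a Jacobi theta function.

The last two results cover all levels. We attach to $N$ the Gaussian level
\begin{equation}\label{x}
x=\frac{N+\frac12}\varsigma,\qquad \varsigma=\frac{2\beta}\theta\asymp\sqrt n.
\end{equation}

\begin{thm}\label{edge}
Fix $\beta^*>0$ and an integer $J\ge1$. There are functions $T_{\beta,j}(x)=O(\beta T_\beta(x))$, not depending on $n$, such that for $\beta\le\beta^*$ and all $N\ge0$,
\[
\P(Q>N)=T_\beta(x)+\sum_{j=1}^{J-1}\frac{T_{\beta,j}(x)}{n^{j/2}}+O\Big(\frac{\beta\,T_\beta(x)}{n^{J/2}}\Big).
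\]
Here $n_0$ and the constants may also depend on $\beta^*$ and $J$. The first correction is
\begin{equation}\label{T1}
T_{\beta,1}(x)=\frac{\kappa_3}{6\sigma^3}\Big[T_\beta'(x)+x\big(T_\beta''(x)+2\beta T_\beta'(x)\big)\Big].
\end{equation}
\end{thm}

\begin{thm}\label{univ}
For all $n\ge n_0$, all $s$ satisfying \eqref{adm} and all $N\ge0$,
\[
\P(Q>N)=\frac{T_\beta(x)}{U_\beta(x)}\,U(N)\Big(1+O\Big(\frac{\beta e^{-\beta^2/4}}{\sqrt n}\Big)\Big).
\]
\end{thm}

The factor $U(N)$ involves only tails of sums of copies of $X$. The other factor involves only the Gaussian walk.

\section{The error of the DPA through contour integration}\label{s4}

\subsection{Approximation of the front factors}
\subsubsection{Proof of Proposition \ref{transfer}}
Put $\ell=-\ln(1-\phi)=\sum_k\phi^k/k$ and $\ell_\beta=-\ln(1-\phi_\beta)$. Let $t\in\Omega$ be real with $t<\tau$. Termwise integration turns Spitzer's identity into the Pollaczek formulas
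\begin{align}
\ln Q(e^t)&=\frac1{2\pi i}\int_{\tau-i\pi}^{\tau+i\pi}\ell(t')\Big[\frac{e^{t'}}{e^{t'}-e^t}-\frac{e^{t'}}{e^{t'}-1}\Big]dt',\label{P1}\\
\ln\E e^{w(t)M_\beta}&=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}\ell_\beta(v)\Big[\frac1{v-w(t)}-\frac1v\Big]dv.\label{P2}
\end{align}
The arc $w([\tau-i\delta,\tau+i\delta])$ lies in the double sector with vertex $\beta$ and half-angle $\pi/16$ around the vertical. In this sector $|\phi_\beta(v)|\le e^{-\beta^2/2-c|v-\beta|^2}$, and the integrand of \eqref{P2} has no poles. We deform the path in \eqref{P2} into this arc, continued by two rays pointing away from $\beta$. On the arc we substitute $v=w(t')$.

Subtracting \eqref{P2} from \eqref{P1} now gives $Q(e^t)=e^{\cE(t)}\E e^{w(t)M_\beta}$, with
\begin{equation}\label{E}
\cE(t)=\frac1{2\pi i}\int_{\tau-i\delta}^{\tau+i\delta}\ell(t')\big[H(t',t)-H(t',0)\big]dt'+\cE_{\rm out}(t),\qquad
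H(t',t)=\frac\partial{\partial t'}\ln\frac{e^{t'}-e^t}{w(t')-w(t)}.
\end{equation}
Here $\cE_{\rm out}$ collects the part $|\im t'|\ge\delta$ of \eqref{P1} and the two rays.

We show that \eqref{E} is analytic and small on all of $\Omega$. By \eqref{bil}, the quotient inside the logarithm is analytic on $\Omega_{2\delta}\times\Omega_{2\delta}$, including the diagonal, and has modulus $\asymp n^{-1/2}$. Cauchy's estimates give $|H(t',t)-H(t',0)|\le C|t|$ on $\Omega_\delta\times\Omega_\delta$. By \eqref{span},
\[
\int_{-\delta}^{\delta}|\ell(\tau+iy)|\,dy\le\sum_{k\ge1}\frac{e^{-k\beta^2/2}}k\int_{\mathbb R}e^{-ckny^2}dy\le Ce^{-\beta^2/2}n^{-1/2}.
\]
For $t\in\Omega$ and $|\im t'|\ge\delta$, the bracket in \eqref{P1} is $O(|t|)$. On the rays, $|v|$, $|v-\beta|$ and $|v-w(t)|$ all exceed $c\sqrt n$, by the choice of $\delta_1$. Hence $\cE_{\rm out}$ is analytic on $\Omega$ and $\cE_{\rm out}(t)=O(|t|e^{-\beta^2/2-cn})$. This proves the bound on $\cE$.

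Multiplying by $1-\phi(t)=1-\phi_\beta(w(t))$ gives the asserted identity for real $t<\tau$. It extends to $\Omega$ by analytic continuation.\qed

\subsubsection{Proof of Proposition \ref{series}}
Proposition~\ref{transfer} and \eqref{Lam} give $\Psi(t_k)=q_\beta e^{-\Lambda(d_k)+\cE(t_k)}\ne0$. Since $\psi'(t_k)\ne0$ and $|t_k|\asymp|d_k|/\sqrt n$, the pole is simple and \eqref{Ck} holds. Lemma~\ref{poles}(i) and $\beta^2\le Cn$ give $\Delta_{K+1/2}\asymp1$.

Move the line in \eqref{last} to $\re t=\theta+\Delta_{K+1/2}$. The horizontal sides cancel by periodicity, and by Lemma~\ref{poles}(ii) the residues produce the sum in \eqref{ser}. On the new line $|\phi/(1-\phi)|\le C$, by Lemma~\ref{poles}(iii). Also $|W(t)|\le W(\theta)=mC_0$, because $W$ has nonnegative coefficients. This gives the remainder.\qed

\medskip
We record the sizes of these quantities. We have $e^{-\Lambda(d_0)}=q_\beta$, while $|\Lambda(d_k)|\le C$ for $k\ne0$ by \eqref{Lamb}. Also $|Z_k-1|\,|\psi'(t_k)|\asymp\beta^2+|k|$. Therefore
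\begin{equation}\label{sizes}
C_0\asymp B^{-2},\qquad W(\theta)\asymp\frac{\beta\sqrt n}{B^2},\qquad \Big|\frac{C_k}{C_0}\Big|\asymp\frac{\beta B}{B^2+|k|}\quad(1\le|k|\le K).
\end{equation}

\subsection{Summing the dominated poles}
\subsubsection{The upper bound in Theorem \ref{main}}
The right side of \eqref{maineq} decreases in $N$, so it suffices to bound $|R(N)|$.

\emph{Levels $L\ge B$.} By Lemma~\ref{poles}(i), $(\Delta_k-\Delta_1)N\ge cLk^2/(B^2+k)^{3/2}$ for $k\ge2$. Splitting the sum at $k=B^2$ and using \eqref{sizes},
\[
\sum_{k=2}^K\Big|\frac{C_k}{C_0}\Big|e^{-(\Delta_k-\Delta_1)N}
\le \frac{C\beta}B\sum_{k\ge1}e^{-cLk^2/B^3}+C\beta B\sum_{k>B^2}\frac{e^{-cL\sqrt k}}k
\le \frac{C\beta}B\Big(\frac{B^3}L\Big)^{1/2}.
\]
For the last sum we used $e^{-y}\le y^{-1/2}$. The remainder in \eqref{ser} contributes at most $C\beta\sqrt n\,e^{-cN}e^{-\Delta_1N}\le C\beta L^{-1}e^{-\Delta_1N}$ to $R(N)$. Hence
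\begin{equation}\label{two}
R(N)=2\re\Big[\frac{C_1}{C_0}e^{-(t_1-\theta)N}\Big]+O\Big(\frac\beta B\Big(\frac{B^3}L\Big)^{1/2}e^{-\Delta_1N}\Big),\qquad L\ge B.
\end{equation}
Since $|C_1/C_0|\asymp\beta/B$, the upper bound follows for these levels.

\emph{Levels $L\le B$.} Here we must show that $|R(N)|\le C\beta$.

If $\beta\le1$, move the line in \eqref{last} to $\re t=\theta+\Delta_{1/2}$, passing only the pole $\theta$. On this line $|1-\phi|\ge c$, $|\phi|\le Ce^{-cn(\im t)^2}$ and $|W|\le mC_0$. So $|R(N)|\le Cm/\sqrt n\le C\beta$.

If $\beta\ge1$, choose $p\in[\tau,\theta)$ in \eqref{last} with $w(p)=2\beta-1/\beta$. Then $\psi(p)\le-\frac12$ and $(\theta-p)N\le C$. Also $W(p)\le1/(e^p-1)\le CW(\theta)$ by \eqref{sizes}. Now \eqref{span} gives $1+R(N)\le Cm/\sqrt n\le C\beta$.

\subsubsection{The lower bound in Theorem \ref{main}}
Let $L\ge a_1B^3$, where $a_1$ is a large constant. Since $\im t_1\asymp1/(B\sqrt n)$, there is an integer $N'\in[N,N+CB\sqrt n]$ at which the first term of \eqref{two} has modulus at least $|C_1/C_0|e^{-\Delta_1N'}$. For $a_1$ large the error term is at most half of this. As $\Delta_1(N'-N)\le C$, we get $R^*(N)\ge c(\beta/B)e^{-\Delta_1N}$, as required.

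Now let $L\le a_1B^3$. Then $e^{-\Delta_1N}\asymp1$, and $R^*(N)\ge c\beta/B$ because $R^*$ is nonincreasing. This suffices when $B^3/(B+L)\le a_2$, for any fixed $a_2$.

Suppose finally that $B^3/(B+L)>a_2$ with $a_2$ large, so that $\beta$ is large. Take $k=\max\{1,\lceil N/m\rceil\}\asymp(B+L)/B$ and $N'=\lceil km\rceil\ge N$. Keep only this $k$ in the sum in \eqref{last} and tilt by $\theta$. By \eqref{llt},
\[
e^{\theta N'}\P(Q>N')\ge\frac c{\sqrt{kn}}\sum_{1\le y\le\sqrt n}e^{-\theta y}\P(\tilde Q\le-y)
\ge\frac c{\sqrt{kn}}\Big(W(\theta)-\frac{Ce^{-\theta\sqrt n}}\theta\Big).
\]
Here $W(\theta)\asymp1/\theta$ and $\theta\sqrt n\asymp\beta$, so the last bracket is at least $W(\theta)/2$. Thus
\[
1+R(N')\ge \frac{cm}{\sqrt{kn}}\ge c\Big(\frac{B^3}{B+L}\Big)^{1/2}.
\]
For $a_2$ large the right side exceeds $2$, and $R(N')$ is at least half of it. This completes the proof of Theorem~\ref{main}.\qed

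\subsubsection{Proof of Corollary \ref{cor}}
For $L\le B^3$ the right side of \eqref{maineq} lies between $c\beta/B$ and $C\beta$. For $L\ge B^3$ it is of order $(\beta/B)e^{-\Delta_1N}$, where $\Delta_1N\asymp L/B^3$. This gives (i).

For (ii), fix $k$. Then $|t_k-\theta|=O(1/(\beta\sqrt n))$, so $C_k/C_0\to1$ by \eqref{Ck} and \eqref{Lamb}. Differentiating $\psi(t_\nu)=2\pi i\nu$ three times gives
\[
t_k=\theta+\frac{2\pi ik}m+\frac{2\pi^2k^2\psi''(\theta)}{m^3}+O_k(\beta^{-5}n^{-1/2}).
\]
The last term is $o(1/N)$. By \eqref{sizes} and Lemma~\ref{poles}(i), the $k$th term of \eqref{ser}, divided by $C_0Z_0^{-N}$, is at most $Ce^{-c\sqrt{|k|}}$ in modulus. The remainder tends to zero, and dominated convergence finishes the proof.\qed

\section{Correction terms and uniform asymptotics}\label{s5}

\subsection{Comparison with the Gaussian random walk}\label{s51}
In this subsection $\beta\le\ln n$. Put $b=\beta/\sqrt n$, $V(N)=U(N)-\P(Q>N)$ and $V_\beta=U_\beta-T_\beta$. Substitute $t=u/\varsigma$ in \eqref{last}. The three quantities $\P(Q>N)$, $U(N)$ and $V(N)$ then take the form
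\begin{equation}\label{gen}
\frac1{2\pi i}\int\frac{\phi(u/\varsigma)}{1-\phi(u/\varsigma)}\,\Xi(u/\varsigma)\,\frac{e^{-xu}}{2\varsigma\sinh(u/2\varsigma)}\,du,
\end{equation}
with $\Xi=\Psi$, $1$ and $1-\Psi$, respectively. Their Gaussian counterparts are given by \eqref{Tint} with $\Psi_\beta$ replaced by $\Xi_\beta=\Psi_\beta$, $1$ and $1-\Psi_\beta$. We compare the two sets of integrals in three steps.

\medskip\noindent{\bf The change of variables.}
By \eqref{w}, $(w(t)-\beta)/\sqrt n=\omega(t,\tau)$, where $\omega$ is analytic near $(0,0)$ and does not depend on $n$. Moreover $\omega(t,0)=\sigma t+\kappa_3t^2/(6\sigma)+O(t^3)$. The equations $\omega(0,\tau)=-b$ and $\omega(\theta,\tau)=b$ make $\tau$, $\theta$ and $\varsigma/\sqrt n=\sigma+O(b)$ analytic functions of $b$. The function $\tilde w(u)=w(u/\varsigma)$ fixes $0$ and $2\beta$. Hence
\begin{equation}\label{wt}
\tilde w(u)=u+\frac{u(u-2\beta)}{\sqrt n}\,\mathcal A\Big(\frac u{\sqrt n},b\Big),\qquad \mathcal A(0,0)=\frac{\kappa_3}{6\sigma^3},
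\end{equation}
with $\mathcal A$ analytic near the origin.

\medskip\noindent{\bf The dominant pole.}
We move the path in \eqref{gen} and in \eqref{Tint} to the line $\cL=\{\re u=\varsigma(\theta+\Delta_{1/2})\}$. By Lemma~\ref{poles}(i), this line is at distance $\asymp B^{-3}$ from both $2\beta$ and $\varsigma t_1$. By \eqref{wt}, $\varsigma t_1=\beta+d_1+O(B^2/\sqrt n)$. So in both integrals only the pole $2\beta$ is passed. Since $m=\beta\varsigma\tilde w'(2\beta)$, its contributions are
\begin{equation}\label{res}
\frac{\Xi(\theta)}{2\beta^2}\chi(b)e^{-2\beta x}\quad\text{and}\quad\frac{\Xi_\beta(2\beta)}{2\beta^2}e^{-2\beta x},
\qquad \chi(b)=\frac{\theta/2}{\tilde w'(2\beta)\sinh(\theta/2)}.
\end{equation}
The function $\chi$ is analytic, and $\chi(b)=1-2\mathcal A(0,0)b+O(b^2)$.

\medskip\noindent{\bf The integral over $\cL$.}
For $u\in\cL$ write $y=\im u$, and let $D_u$ be the disk with center $u$ and radius $c'B^{-2}(B+|y|)^{-1}$, where $c'$ is a small constant. We claim that for $v\in D_u$,
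\begin{equation}\label{disk}
|f(v)|\le CB^2e^{-y^2/3},\qquad|\Psi_\beta(v)|\le Cq_\beta,\qquad |1-\Psi_\beta(v)|\le Ce^{-\beta^2/2}\ \text{ if }\beta\ge1.
\end{equation}
The last two bounds follow from \eqref{Lam} and \eqref{Lamb}, since $\re(v-\beta)\ge c$. For the first, note that $|\phi_\beta(v)|\le Ce^{-y^2/2}$, which settles large $|y|$. For bounded $|y|$, \eqref{wt} shows that $\phi_\beta(v)$ differs from $\phi(u/\varsigma)=\phi_\beta(\tilde w(u))$ by $O(c'B^{-2}+B^3/\sqrt n)$. Lemma~\ref{poles}(iii) then gives $|1-\phi_\beta(v)|\ge cB^{-2}$, which proves the claim.

The range $|y|>\ln^2n$ contributes $O(e^{-c\ln^4n}e^{-2\beta x})$ to each integral. This follows from \eqref{span}, \eqref{disk} and the bounds $|W(t)|\le C\beta\sqrt n$ and $|e^t-1|^{-1}\le C\sqrt n$. For $\Xi=\Psi$ and $\Xi_\beta=\Psi_\beta$ there is an additional factor $\beta$.

In the range $|y|\le\ln^2n$, \eqref{wt} gives $|\tilde w(u)-u|\le C(B+|y|)^2/\sqrt n$, which is less than half the radius of $D_u$. So we may expand $f(\tilde w(u))$ and $\Psi_\beta(\tilde w(u))$ around $u$. By Cauchy's estimates, each derivative costs a factor $CB^2(B+|y|)$ in \eqref{disk}. Furthermore,
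\begin{equation}\label{small}
2\varsigma\sinh(u/2\varsigma)=u\big(1+O(|u|^2/n)\big),\qquad \cE(u/\varsigma)=O\big(|u|e^{-\beta^2/2}/n\big),\qquad |u|\ge c.
\end{equation}

\begin{lem}\label{comp}
If $\beta\le1$, then $|U(N)-U_\beta(x)|\le C\beta^{-1}n^{-1/2}e^{-2\beta x}$. If $1\le\beta\le\ln n$, then
\[
|U(N)-U_\beta(x)|+e^{\beta^2/2}|V(N)-V_\beta(x)|\le C\beta^Cn^{-1/2}\min\{e^{-2\beta x},\,e^{-\beta^2/2-\beta x}\}.
\]
\end{lem}
\begin{proof}
We use $\Xi=1$, and for $\beta\ge1$ also $\Xi=1-\Psi$. By \eqref{disk}, \eqref{small} and Proposition~\ref{transfer}, the two integrands on $\cL$ differ by at most $Cn^{-1/2}(B+|y|)^Ce^{-y^2/3}e^{-2\beta x}$ for $|y|\le\ln^2n$. For $\Xi=1-\Psi$ there is an extra factor $e^{-\beta^2/2}$. The terms in \eqref{res} differ by $O(\beta^{-1}n^{-1/2}e^{-2\beta x})$, with the same extra factor. This proves the bounds that contain $e^{-2\beta x}$.

For the remaining bound, integrate along $\re u=\beta$ instead, so that no pole is passed, and use disks of radius $\frac12$. On these disks $|\phi_\beta|\le e^{-3/8}$, so $|f|\le Ce^{-\beta^2/2-y^2/3}$. Also $|1-\Psi_\beta|\le Ce^{-\beta^2/2}$ by \eqref{Lamb}. The range $|y|>\ln^2n$ contributes $O(e^{-c\ln^4n}e^{-\beta x})$, and the same comparison applies to the rest.
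\end{proof}

\subsection{Asymptotic series: proof of Theorem \ref{edge}}
Let $\beta\le\beta^*$ and $|u|\le2\ln^2n$. We first expand $\cE$. With $v=w(t')$, the integral in \eqref{E} becomes
\[
\frac un\,\frac1{2\pi i}\int\ell_\beta(v)\,\mathcal H\Big(\frac v{\sqrt n},\frac u{\sqrt n},b\Big)dv,
\]
where $\mathcal H$ is analytic near the origin and does not depend on $n$. The part $|v|\ge c\sqrt n$ is exponentially small. Expand $\mathcal H$ by Taylor's formula, and integrate each monomial over the whole line $\re v=\beta$, again with exponentially small error. This gives
\begin{equation}\label{Eexp}
\cE(u/\varsigma)=u\sum_{j=2}^{J-1}\frac{\cE_j(u)}{n^{j/2}}+O\Big(\frac{|u|(1+|u|)^J}{n^{J/2}}\Big).
\end{equation}
The $\cE_j$ are polynomials whose coefficients are bounded functions of $\beta$.

Put $g=f\Psi_\beta$. By Proposition~\ref{transfer}, \eqref{wt}, \eqref{disk} and \eqref{Eexp}, the integrand of \eqref{gen} for $\Xi=\Psi$ on the part $|y|\le\ln^2n$ of $\cL$ is
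\[
\frac{g(\tilde w(u))e^{\cE(u/\varsigma)}}{2\varsigma\sinh(u/2\varsigma)}e^{-xu}
=\Big[\sum_{j=0}^{J-1}\frac{F_j(u)}{n^{j/2}}+O\Big(\frac{\beta(1+|y|)^Ce^{-y^2/3}}{n^{J/2}}\Big)\Big]e^{-xu}.
\]
Each $F_j$ is a finite sum of derivatives of $g$ multiplied by polynomials in $u$ and $1/u$, and it does not depend on $n$. On $\cL$ it is $O(\beta(1+|y|)^Ce^{-y^2/3})$. Hence $\int_\cL F_j(u)e^{-xu}du=O(\beta e^{-2\beta x})$. This integral does not depend on $n$ either, because $\cL$ can be moved freely in the strip $2\beta<\re u<\beta+\re d_1$.

The pole term in \eqref{res} equals $\frac{q_\beta^2}{2\beta^2}\chi(b)e^{\cE(\theta)}e^{-2\beta x}$, and $q_\beta\asymp\beta$. It also expands in powers of $n^{-1/2}$, and every correction carries a factor $\beta$. Adding the two expansions gives the theorem, since $F_0=g/u$ and $e^{-2\beta x}\le CT_\beta(x)$ by \eqref{lor}.

It remains to identify $T_{\beta,1}$. We have
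\[
F_1=\mathcal A(0,0)(u-2\beta)g'=\mathcal A(0,0)\big[(u(u-2\beta)F_0)'-uF_0\big].
\]
After integration by parts, this amounts to applying $\mathcal A(0,0)[\partial_x+x(\partial_x^2+2\beta\partial_x)]$ to the integral of $F_0e^{-xu}$ over $\cL$. The same operator multiplies $e^{-2\beta x}$ by $-2\beta\mathcal A(0,0)$, which is the first correction from $\chi$. This proves \eqref{T1}.\qed

\medskip
The first term of \eqref{Eexp} is explicit. For a function $h_0+h_1t+h_2t^2+h_3t^3+\cdots$, the coefficient of $t't$ in the logarithm of its difference quotient is $h_3/h_1-h_2^2/h_1^2$. This equals $-1/12$ for $e^t$, and $(\kappa_4/\sigma^2-\kappa_3^2/\sigma^4)/24$ for $\omega(t,0)$. So for bounded $\beta$,
\[
\ln\frac{(Z_0-1)\,m\,C_0}{q_\beta^2}=\cE(\theta)=-\frac{\beta}{12\sqrt{2\pi}\,\sigma^2n}\Big(2+\frac{\kappa_4}{\sigma^2}-\frac{\kappa_3^2}{\sigma^4}\Big)\sum_{k\ge1}\frac{e^{-k\beta^2/2}}{k^{3/2}}+O(\beta n^{-3/2}).
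\]
In particular, the order $1/n$ in \eqref{Ck} is attained for Poisson sources.

\subsection{All loads: proof of Theorem \ref{univ}}
We first show that for large $\beta$ repeated visits above a level are rare.

\begin{lem}\label{rare}
For $\beta\ge1$ and all $N,x\ge0$,
\[
V(N)\le Ce^{-2\beta^2/5}U(N),\qquad V_\beta(x)\le Ce^{-2\beta^2/5}U_\beta(x),\qquad T_\beta(x)\ge cU_\beta(x).
\]
\end{lem}
\begin{proof}
Put $\lambda=0.9\tau$ and $N_1=N+1$. By convexity $\psi(\lambda)\le-0.45\beta^2$, so
\[
\P(\tilde Q>-y)\le\sum_{j\ge1}e^{\lambda y}\phi(\lambda)^j\le Ce^{\lambda y-0.45\beta^2}.
\]
By \eqref{last},
\[
V(N)\le Ce^{-0.45\beta^2}\sum_{k\ge1}Y_k,\qquad Y_k=\E[e^{\lambda(S_k-N_1)};S_k\ge N_1].
\]
It suffices to prove that $\sum_kY_k\le Ce^{0.05\beta^2}U(N)$.

Suppose first that $k\psi'(\theta_1)\ge N_1$. Choose $p\in(\tau,\theta_1]$ with $k\psi'(p)=N_1$. Then $p-\lambda\ge p/10$ and $1/p\le C\sqrt n$. Tilting by $p$ and using \eqref{llt},
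\[
Y_k\le\frac{Ce^{k\psi(p)-pN_1}}{p\sqrt{kn}}\le C\,\P(S_k\ge N_1).
\]
For the second inequality we summed \eqref{llt} over $N_1\le j\le N_1+1/p$. So these $k$ contribute at most $CU(N)$.

Now consider the $k$ with $k\psi'(\theta_1)<N_1$. We have $\psi'(\theta_1)\asymp n$, and $\psi''\asymp n$ gives $\theta_1-\psi(\theta_1)/\psi'(\theta_1)\ge\theta+c$. Hence
\[
Y_k\le e^{k\psi(\theta_1)-\theta_1N_1}\le e^{-(\theta+c)N_1},
\]
and there are at most $CN_1$ such $k$. If $N_1\ge a_3\beta^2$ with $a_3$ a large constant, their sum is at most $C\P(Q>N)\le CU(N)$, by \eqref{lor}.

In the remaining case $cnk\le N_1<a_3\beta^2\le Cn$. So $\beta^2\ge cn$, and both $k$ and $\alpha=(ks+N_1)/(kn)$ are bounded. If $\alpha$ exceeds the supremum of the support of $X$, then $Y_k=0$. Otherwise let $I(\alpha)=\sup_t(t\alpha-\kappa(t))$. As $\alpha>\kappa'(\tau)$, the supremum may be taken over $t\ge\tau$, so $Y_k\le e^{-knI(\alpha)}$.

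Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} states that $-j^{-1}\ln\P(X_1+\dots+X_j\ge j\alpha)\to I(\alpha)$ for each $\alpha\ge\mu$. These functions of $\alpha$ are monotone. Their limit is finite and continuous on the compact interval in question, so the convergence is uniform there. Thus $Y_k\le e^{o(n)}\P(S_k>N)\le Ce^{0.05\beta^2}\P(S_k>N)$. This proves the first assertion.

For the Gaussian walk, the excess $S_k^\beta-x$, conditioned to be positive, is stochastically smaller than $\mathbf e/\beta$, where $\mathbf e$ is an independent standard exponential variable. Also $\P(\tilde M_\beta>-y)\le Ce^{0.9\beta y-0.45\beta^2}$ as above. Splitting according to the last visit above $x$ gives the second assertion. It also gives
\[
T_\beta(x)/U_\beta(x)\ge\P(\tilde M_\beta+\mathbf e/\beta\le0)\ge\P(\tilde M_1+\mathbf e\le0)>0.\qedhere
\]
\end{proof}

We now prove Theorem~\ref{univ}, distinguishing three ranges of $\beta$.

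\emph{The range $\beta\le1$.} The strong Markov property and \eqref{lor} give
\[
U_\beta(x)\ge T_\beta(x)(1+U_\beta(0))\ge c\beta^{-2}e^{-2\beta x}.
\]
By Lemma~\ref{comp}, $U(N)=U_\beta(x)(1+O(\beta/\sqrt n))$. Theorem~\ref{edge} with $J=1$ gives the same relation between $\P(Q>N)$ and $T_\beta(x)$, and the result follows.

For $\beta\ge1$ we have $T_\beta\ge cU_\beta$. It therefore suffices to prove
\begin{equation}\label{goal}
\frac{V(N)}{U(N)}-\frac{V_\beta(x)}{U_\beta(x)}=O(e^{-\beta^2/4}n^{-1/2}).
\end{equation}

\emph{The range $\beta\ge\ln n$.} Here \eqref{goal} is immediate from Lemma~\ref{rare}.

\emph{The range $1\le\beta\le\ln n$.} We claim that
\begin{equation}\label{Ulow}
U_\beta(x)\ge c\beta^{-2}e^{-\beta^2/8}\min\{e^{-2\beta x},\,e^{-\beta^2/2-\beta x}\}.
\end{equation}
The usual lower bound for the normal tail gives
\[
\P(S_k^\beta>x)\ge\frac{c\sqrt k}{x+k\beta}\,e^{-2\beta x-(x-k\beta)^2/(2k)}.
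\]
For $x\le\beta/2$, the term $k=1$ gives \eqref{Ulow}. For $x\ge\beta/2$, choose $k_0\ge1$ with $|x-k_0\beta|\le\beta/2$. If $k_0\le\beta^2$, the term $k_0$ suffices. If $k_0>\beta^2$, each term with $k_0\le k\le k_0+\sqrt{k_0}/\beta$ is at least $ce^{-2\beta x}/(\beta\sqrt{k_0})$, and their sum suffices. This proves the claim.

Lemmas~\ref{comp} and~\ref{rare} together with \eqref{Ulow} now give
\[
\frac VU-\frac{V_\beta}{U_\beta}=\frac{V-V_\beta}{U_\beta}-\frac VU\cdot\frac{U-U_\beta}{U_\beta}
=O\big(\beta^Cn^{-1/2}e^{\beta^2/8-2\beta^2/5}\big).
\]
Since $\frac25-\frac18>\frac14$, this proves \eqref{goal} and the theorem.\qed

\appendix
\section{Proof of Lemma \ref{poles}}
By \eqref{bil} and the open mapping theorem, $w$ maps the disk $|t-\theta|\le\delta_1$ injectively onto a set that contains the disk $|v-2\beta|\le c\sqrt n$. Since $|d_\nu-\beta|=4\pi|\nu|/|d_\nu+\beta|\le\sqrt{4\pi|\nu|}$, the point $t_\nu$ exists for $|\nu|\le\eta_0n$, for some $\eta_0>0$. It is unique in $\Omega$ by \eqref{bil}, and $\psi(t_\nu)=(d_\nu^2-\beta^2)/2=2\pi i\nu$.

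\emph{Part (i).} Let $0<\nu\le\eta_0n$. We have $|\beta+d_\nu|\asymp|d_\nu|\asymp\re d_\nu\asymp\sqrt{\beta^2+\nu}$ and $\im d_\nu=2\pi\nu/\re d_\nu$. Together with \eqref{bil} and $\psi'=(w-\beta)w'$, this gives the estimates for $|t_\nu|$, $|\psi'(t_\nu)|$ and $\im t_\nu$. From $dt_\nu/d\nu=2\pi i/\psi'(t_\nu)$ and \eqref{bil},
\[
\frac{d\Delta_\nu}{d\nu}=\frac{2\pi\im\psi'(t_\nu)}{|\psi'(t_\nu)|^2}\asymp\frac\nu{\sqrt n(\beta^2+\nu)^{3/2}}.
\]
For $0\le h\le\nu$ we have $(h/\nu)(\beta^2+\nu)\le\beta^2+h\le\beta^2+\nu$. Integration over $[0,\nu]$ therefore gives the estimate for $\Delta_\nu$.

\emph{Part (ii).} Take $\eta<\eta_0$ small, so that $\Delta_{K+1/2}\le C\eta^{1/2}$. Let $t=p+iy$ be a zero in the stated region. By \eqref{span}, $cny^2\le\psi(p)$. This forces $p\ge\theta$ and $y^2\le C\eta^{1/2}$. Hence $|t-\theta|\le C\eta^{1/4}$, and $t\in\Omega$.

It follows that $\psi(t)=2\pi ik$ for an integer $k$ with $|k|\le C\eta^{1/4}n\le\eta_0n$, so that $w(t)-\beta=\pm d_k$. Since $p>\tau$, \eqref{w} gives $|\arg(w(t)-\beta)|\le\pi/2+\pi/16$. As $|\arg d_k|<\pi/4$, the minus sign is impossible. Thus $t=t_k$, and $|k|\le K$ because $\Delta_\nu$ increases with $|\nu|$.

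\emph{Part (iii).} Let $t=\theta+\Delta_\nu+iy$. By symmetry and periodicity we may take $0\le y\le\pi$. If $y\ge\delta_1$, then \eqref{span} gives $|\phi(t)|\le\exp(Cn\eta^{1/2}-cn\delta_1^2)\le\frac12$ for $\eta$ small.

Let $y\le\delta_1$, and put $y_*=\im t_\nu$. Since $\partial_y\re\psi=-\im\psi'$ and $\re\psi(t_\nu)=0$, \eqref{bil} gives
\[
|\re\psi(t)|\asymp n(y+y_*)|y-y_*|.
\]
On the segment from $t_\nu$ to $t$ we have $|\psi'|\le Cn(|t_\nu-\tau|+|y-y_*|)$. By part (i), $|t_\nu-\tau|\asymp y_*(\beta^2+\nu)/\nu$. Therefore
\[
|\psi(t)-2\pi i\nu|\le C\,\frac{\beta^2+\nu}\nu\,|\re\psi(t)|.
\]
If $|\psi(t)-2\pi i\nu|\le1$, then $\re\phi(t)<0$, because $\nu$ is a half-integer. Otherwise $|\re\psi(t)|\ge c\nu/(\beta^2+\nu)$. In both cases the asserted bound follows.\qed

\begin{thebibliography}{99}
\bibitem{BG} J. Blanchet and P. Glynn. Complete corrected diffusion approximations for the maximum of a random walk. \emph{Ann. Appl. Probab.} 16 (2006), 951--983.
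\bibitem{CP} J.T. Chang and Y. Peres. Ladder heights, Gaussian random walks and the Riemann zeta function. \emph{Ann. Probab.} 25 (1997), 787--802.
\bibitem{CLW} G.L. Choudhury, D.M. Lucantoni and W. Whitt. Squeezing the most out of ATM. \emph{IEEE Trans. Commun.} 44 (1996), 203--217.
\bibitem{CW} C. Courcoubetis and R. Weber. Buffer overflow asymptotics for a buffer handling many traffic sources. \emph{J. Appl. Probab.} 33 (1996), 886--903.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{JLlerch} A.J.E.M. Janssen and J.S.H. van Leeuwaarden. On Lerch's transcendent and the Gaussian random walk. \emph{Ann. Appl. Probab.} 17 (2007), 421--439.
\bibitem{JL} A.J.E.M. Janssen and J.S.H. van Leeuwaarden. Dominant poles and tail asymptotics in the critical Gaussian many-sources regime. arXiv:1512.05505 (2015). Equation and theorem numbers refer to this version.
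\bibitem{JLM} A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B.W.J. Mathijsen. Novel heavy-traffic regimes for large-scale service systems. \emph{SIAM J. Appl. Math.} 75 (2015), 787--812.
\bibitem{JLZ} A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B. Zwart. Corrected asymptotics for a multi-server queue in the Halfin--Whitt regime. \emph{Queueing Syst.} 58 (2008), 261--301.
\bibitem{JMM} P. Jelenkovi\'c, A. Mandelbaum and P. Mom\v{c}ilovi\'c. Heavy traffic limits for queues with many deterministic servers. \emph{Queueing Syst.} 47 (2004), 53--69.
\bibitem{LM} N. Likhanov and R.R. Mazumdar. Cell loss asymptotics for buffers fed with a large number of independent stationary sources. \emph{J. Appl. Probab.} 36 (1999), 86--96.
\bibitem{Lorden} G. Lorden. On excess over the boundary. \emph{Ann. Math. Statist.} 41 (1970), 520--527.
\bibitem{Lotov} V.I. Lotov. On some boundary crossing problems for Gaussian random walks. \emph{Ann. Probab.} 24 (1996), 2154--2171.
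\bibitem{Siegmund} D. Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.} 11 (1979), 701--719.
\bibitem{SW} K. Sigman and W. Whitt. Heavy-traffic limits for nearly deterministic queues: stationary distributions. \emph{Queueing Syst.} 69 (2011), 145--173.
\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.
\end{thebibliography}
\end{document}
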